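\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\T{\mathbb{T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the existence of small loops of doubly connected V-states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Hmidi and Renault on the planar Euler equations: the two branches of $m$-fold rotating patches bifurcating from an annulus form a loop when the inner radius is slightly below its critical value. The loops are the level curves of one function near a nondegenerate maximum. The sign that makes this point a maximum comes from the variational structure and from an explicit evaluation on a pair of hypotrochoids.
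\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Vortices that rotate rigidly are among the simplest coherent structures of an ideal fluid. Many families of them have been constructed near radial vortices, but it is harder to tell where these families lead. This paper treats a case in which the answer is known: a branch leaves an annulus and comes back to it.

The vorticity $\omega$ of a planar incompressible Euler flow satisfies
\[
\partial_t\omega+\nabla^\perp\psi\cdot\nabla\omega=0,\qquad
\psi(z)=\frac1{2\pi}\int_{\C}\log|z-\zeta|\,\omega(\zeta)\,dA(\zeta).
\]
By Yudovich's theorem \cite{Y}, the characteristic function $\chi_D$ of a bounded domain generates a unique global solution, called a vortex patch. The patch is a \emph{V-state} if it rotates about the origin with a constant angular velocity $\Omega$. Beyond Kirchhoff's ellipses, simply connected V-states with $m$-fold symmetry were found numerically by Deem and Zabusky \cite{DZ} and analytically by Burbea \cite{B}; see also \cite{HMV,HMW}.

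We consider doubly connected domains $D=D_1\setminus\overline{D_2}$ close to $\mathbb A_b=\{b<|z|<1\}$. They are described by the exterior conformal mappings of $D_1$ and $D_2$,
\begin{equation}\label{conf}
\Phi_j(w)=b_jw+\sum_{n\ge1}\frac{a_{j,n}}{w^{nm-1}},\qquad a_{j,n}\in\R,\quad b_1=1,\quad b_2=b,
\end{equation}
which are taken of class $C^{1+\alpha}$ on the unit circle, with $\alpha\in(0,1)$ fixed. For $m\ge3$ set
\begin{equation}\label{kappa}
\kappa(b)=\frac{1-b^2}4-\frac{1+b^m}{2m},\qquad
\Delta_m(b)=\Big(\frac{1-b^2}2m-1\Big)^2-b^{2m}=4m\kappa\,(m\kappa+b^m).
\end{equation}
Since $\kappa'<0$ on $(0,1)$ and $\kappa(0)>0>\kappa(1)$, the function $\kappa$ has a unique zero $b_m^*\in(0,1)$. De la Hoz, Hmidi, Mateu and Verdera \cite{HHMV} obtained the following result from the Crandall--Rabinowitz theorem \cite{CR}.

\begin{theorem}\label{known}
Let $m\ge3$ and $0<b<b_m^*$. At each of the angular velocities
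\[
\Omega_m^\pm=\frac{1-b^2}4\pm\frac1{2m}\sqrt{\Delta_m(b)},
\]
a curve of non-annular V-states of the form \eqref{conf} bifurcates from $\mathbb A_b$.
\end{theorem}

At $b=b_m^*$ the two velocities coincide, and Hmidi and Mateu \cite{HM} showed that no $m$-fold bifurcation takes place. For $b$ slightly smaller, the numerical experiments of \cite{HHMV} suggested that the two curves join. This was proved by Hmidi and Renault \cite{HR}, and it is their theorem that we prove again.

\begin{theorem}\label{main}
For every $m\ge3$ there is $b_m\in(0,b_m^*)$ such that, for all $b\in(b_m,b_m^*)$, the two curves of Theorem \ref{known} are arcs of one smooth Jordan curve of solutions $(\Omega,\Phi_1,\Phi_2)$. This loop passes through the annulus exactly twice, at $\Omega_m^-$ and $\Omega_m^+$. Its other points are V-states with exactly $m$-fold symmetry, and the angular velocity ranges over $[\Omega_m^-,\Omega_m^+]$ along it.
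\end{theorem}

The argument of \cite{HR}, the only earlier one we know, fixes $b$ and performs a Lyapunov--Schmidt reduction at $\Omega_m^+$. It finds the full quadratic part of the reduced equation through a long series of residue computations, and then perturbs a small ellipse uniformly in $b$. Our proof rests instead on three observations.

First, the degeneracy disappears if one solves for $b$. Near the degenerate point the nontrivial solutions form a graph $b=B(\nu,t)$, where $\nu=\Omega-\frac{1-b^2}4$ and $t$ is the amplitude. It suffices to show that $B$ has a nondegenerate maximum at the origin, and only the sign of $\partial_{tt}B$ is not given by the linear theory.

Second, V-states are critical points of a functional whose Hessian at the degenerate annulus is nonnegative. As a consequence, the contribution of the higher harmonics to $\partial_{tt}B$ has the right sign automatically, and we never compute it.

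Third, the remaining contribution involves only a pair of hypotrochoids. Their interior potentials are polynomials, and the result is a perfect square.

These tools have precedents. The inner radius was used as a bifurcation parameter by G\'omez-Serrano \cite{GS} for the generalized SQG equations. The description of closed branches as level curves is the usual picture for isolas \cite{DKMR}; see \cite{FMW} for recent small loops of water waves. The variational principle goes back to Kelvin. It was applied to $m$-fold patches by Wan \cite{W} and by Choi and Jeong \cite{CJ}, who also treat annuli. The sign of the second-order correction in a gradient problem is familiar from Koiter's buckling theory \cite{K}, and the potential of a hypotrochoid is a classical Schwarz function computation \cite{D}. Our contribution is to combine them in this problem. No result of \cite{HM} or \cite{HR} is used, and Theorem \ref{known} serves only to name the two curves.

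Section \ref{prelim} sets up the equations and constructs $B$. Its Hessian is studied in Section \ref{taylor}, and Section \ref{final} concludes the proof.

\section{Preliminaries and reduction}\label{prelim}

From now on $m\ge3$ is fixed and $b^*=b_m^*$. We write $w=e^{i\theta}$ for a point of the unit circle $\T$, and we put $\sigma_1=1$, $\sigma_2=-1$ and
\[
p=\frac{1-b^2}4,\qquad \Omega=p+\nu .
\]

\subsection{Function spaces}
Let $E$ be the Banach space of the functions $f=(f_1,f_2)\in C^{1+\alpha}(\T;\R^2)$ with Fourier series $\sum_{n\ge1}A_n\cos(nm\theta)$, $A_n\in\R^2$. For continuous $\R^2$-valued functions we use the pairing
\[
\langle f,g\rangle=\frac1\pi\int_0^{2\pi}f\cdot g\,d\theta .
\]
We set $v=(1,-1)\cos(m\theta)$, so that $\langle v,v\rangle=2$, and denote by $v^\perp$ its orthogonal in $E$.

For $f\in E$ let $f^\natural=\sum_{n\ge1}A_n\overline w^{\,nm}$. Conjugation of Fourier series is bounded on $C^{1+\alpha}(\T)$ by Privalov's theorem \cite[Ch.~III, \S13]{Z}, and hence so is $f\mapsto f^\natural$. The pairs \eqref{conf} are therefore exactly the pairs
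\begin{equation}\label{param}
\Phi_j(w)=w\Big(b_j+\frac{f_j^\natural(w)}{b_j}\Big),\qquad f\in E .
\end{equation}
For small $f$ these mappings are conformal outside the unit disc, and the curves $\Gamma_j=\Phi_j(\T)$ bound Jordan domains $D_2\Subset D_1$.

\subsection{Boundary equations}
Define the $C^1$ functions
\[
\psi_j(z)=\frac1{2\pi}\int_{D_j}\log|z-\zeta|\,dA(\zeta),\qquad \psi=\psi_1-\psi_2,\qquad
\Psi=\psi-\frac\Omega2|z|^2 .
\]
The domain $D$ is a V-state with angular velocity $\Omega$ if and only if $\Psi$, the stream function in the rotating frame, is constant on each $\Gamma_j$. The equations of \cite{HHMV,HR} are this condition differentiated in $\theta$. Let $c_j=c_j(b,\nu)$ be the value of $\Psi$ on $\Gamma_j$ when $f=0$, and set
\[
U_j(b,\nu,f)=\sigma_j\,(\Psi\circ\Phi_j-c_j),\qquad U=(U_1,U_2),\qquad F=U-\frac1{2\pi}\int_0^{2\pi}U\,d\theta .
\]
We have to solve $F(b,\nu,f)=0$. Note that $U(b,\nu,0)=0$, and that $U$ is even and $2\pi/m$-periodic in $\theta$ by the symmetries of $D$.

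Regularity statements like the next one are known for fixed $b$; see \cite{HMW,WXZ}. We include a direct proof.

\begin{lemma}\label{smooth}
Near $(b^*,0,0)$, the map $U:\R^2\times E\to C^{1+\alpha}(\T;\R^2)$ is $C^\infty$. In particular $F$ is $C^\infty$ with values in $E$.
\end{lemma}

\begin{proof}
Since $\partial_\theta(\psi_l\circ\Phi_j)=2\re\big((\partial_z\psi_l)\circ\Phi_j\;\partial_\theta\Phi_j\big)$, it is enough to show that $\psi_l\circ\Phi_j\in C(\T)$ and $(\partial_z\psi_l)\circ\Phi_j\in C^\alpha(\T)$ depend smoothly on $(b,f)$. With $R(w,\tau)=\Phi_l(\tau)-\Phi_j(w)$, Green's formula gives
\[
\psi_l\circ\Phi_j=\frac1{4\pi}\int_\T\Big(\log|R|-\frac12\Big)\im\big(\overline R\,d\Phi_l(\tau)\big),\qquad
(\partial_z\psi_l)\circ\Phi_j=-\frac1{8\pi i}\int_\T\frac{\overline R}R\,d\Phi_l(\tau).
\]
Products are smooth in the Banach algebra $C^\alpha(\T^2)$, and so are $R\mapsto1/R$ and $R\mapsto\log|R|$ on its nowhere vanishing elements. This settles the case $l\ne j$.

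If $l=j$, write $R=(\tau-w)Q$. The divided difference $\Phi_j\mapsto Q$ is a bounded linear map from $C^{1+\alpha}(\T)$ to $C^\alpha(\T^2)$, because near the diagonal
\[
Q(e^{i\theta},e^{i\varphi})=\frac{\varphi-\theta}{e^{i\varphi}-e^{i\theta}}\int_0^1(\partial_\theta\Phi_j)\big(e^{i(\theta+s(\varphi-\theta))}\big)\,ds .
\]
Moreover $Q$ is close to $b_j$. Now $\overline R/R=-\overline{w\tau}\;\overline Q/Q$ and $\log|R|=\log|\tau-w|+\log|Q|$. Integration against the fixed kernel $\log|\tau-w|$ is bounded from $C(\T^2)$ to $C(\T)$, so the same argument applies.
\end{proof}

\subsection{Linearized operator}
We recover the linearization of \cite{HHMV} in a symmetric form. For $f=0$ the function $\Psi$ is radial, with $\partial_r\Psi=p-\nu$ on $\Gamma_1$ and $\partial_r\Psi=-b(p+\nu)$ on $\Gamma_2$. A variation $h\in E$ moves the circle $\Gamma_j$ with radial velocity $h_j/b_j$. Varying both the point of evaluation and the domain, we get
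\[
\big(\partial_fU_j(b,\nu,0)h\big)(\theta)=(p-\sigma_j\nu)h_j(\theta)+\sum_{l=1}^2\frac{\sigma_j\sigma_l}{2\pi}\int_0^{2\pi}\log|b_je^{i\theta}-b_le^{i\varphi}|\,h_l(\varphi)\,d\varphi .
\]
Recall that $\log|1-re^{i\theta}|=-\sum_{n\ge1}r^n\cos(n\theta)/n$ for $0<r\le1$. Thus the operator $L(b,\nu)=\partial_fU(b,\nu,0)$ maps $E$ to $E$, equals $\partial_fF(b,\nu,0)$, and multiplies the coefficient of $\cos(n\theta)$ by
\[
L_n(b,\nu)=\begin{pmatrix}p-\nu&0\\0&p+\nu\end{pmatrix}-\frac1{2n}\begin{pmatrix}1&-b^n\\-b^n&1\end{pmatrix}.
\]
In particular,
\begin{equation}\label{lin}
L(b,0)v=\kappa(b)v,\qquad \det L_m(b,\nu)=\frac{\Delta_m(b)}{4m^2}-\nu^2 .
\end{equation}

\begin{lemma}\label{spec}
The operator $L=L(b^*,0)$ is symmetric and nonnegative for $\langle\cdot,\cdot\rangle$. It vanishes on $v$ and is an isomorphism of $v^\perp$.
\end{lemma}

\begin{proof}
At $b=b^*$ we have $p=\frac{1+b^m}{2m}$, so the symmetric matrix $L_n(b^*,0)$ has the eigenvalues
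\[
\frac{1+b^m}{2m}-\frac{1\pm b^n}{2n}.
\]
For $n\ge m$ they are all positive, except the one with $n=m$ and the sign $+$, which is zero. Hence $L\ge0$ and $\ker L=\R v$. Convolution with an integrable kernel is compact on $C^{1+\alpha}(\T)$, as one sees by approximating the kernel in $L^1$ by trigonometric polynomials. So $L-p\,\mathrm{Id}$ is compact and $L$ is Fredholm of index zero. Its range lies in $v^\perp$ by symmetry, and therefore equals $v^\perp$.
\end{proof}

\subsection{The surface of solutions}
We now follow the proof of Crandall and Rabinowitz \cite{CR}, with $b$ as the bifurcation parameter and $\nu$ as an additional one.

\begin{proposition}\label{surface}
There are a closed disc $\mathcal K\subset\R^2$ centered at the origin and smooth maps $B:\mathcal K\to\R$ and $Y:\mathcal K\to v^\perp$, with $B(0,0)=b^*$ and $Y(0,0)=0$, such that the following assertions hold.
\begin{enumerate}
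\item For $(\nu,t)\in\mathcal K$, the point $\big(B(\nu,t),\,\nu,\,t(v+Y(\nu,t))\big)$ is a zero of $F$.
\item Every zero of $F$ with $f\ne0$ in some neighborhood of $(b^*,0,0)$ is of this form.
\item $B(\nu,-t)=B(\nu,t)$.
\item $\Delta_m(B(\nu,0))=4m^2\nu^2$.
\end{enumerate}
The disc may be replaced by any smaller one, with a smaller neighborhood in $(2)$.
\end{proposition}

\begin{proof}
For $y\in v^\perp$ consider the smooth map
\[
\widetilde F(b,\nu,t,y)=\int_0^1\partial_fF\big(b,\nu,st(v+y)\big)(v+y)\,ds .
\]
It equals $F(b,\nu,t(v+y))/t$ for $t\ne0$, and $L(b,\nu)(v+y)$ for $t=0$. It vanishes at $(b^*,0,0,0)$. By \eqref{lin}, its derivative in $(b,y)$ at this point is
\[
(\dot b,\dot y)\mapsto\kappa'(b^*)\,\dot b\,v+L\dot y,
\]
an isomorphism from $\R\times v^\perp$ onto $E$. The implicit function theorem solves $\widetilde F=0$ uniquely as $(b,y)=(B,Y)(\nu,t)$, which gives (1).

Let $F(b,\nu,f)=0$ with $0\ne f=tv+g$ and $g\in v^\perp$. As $(b,\nu,f)\to(b^*,0,0)$ we have $0=F(b,\nu,f)=Lg+o(\|f\|)$, whence $\|g\|=o(|t|)$ by Lemma \ref{spec}. So $t\neq0$ and $y=g/t$ is small, and (2) follows from uniqueness.

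The shift $Sf=f(\cdot+\pi/m)$ corresponds to a rotation of $D$, so it commutes with $F$. It preserves $v^\perp$, and $Sv=-v$. Hence $\widetilde F(b,\nu,-t,-Sy)=-S\widetilde F(b,\nu,t,y)$, and uniqueness gives (3).

Finally, at $t=0$ we have $L(B,\nu)(v+Y)=0$. The coefficient of $\cos(m\theta)$ in $v+Y$ is nonzero because $\langle v+Y,v\rangle=2$. So $L_m(B,\nu)$ is singular, and \eqref{lin} gives (4).
\end{proof}

\section{Taylor expansion}\label{taylor}

This section is devoted to the following statement.

\begin{proposition}\label{max}
The origin is a critical point of $B$, and the Hessian of $B$ there is negative definite.
\end{proposition}

We write $U''$, $U'''$, $F''$, $F'''$ for the derivatives in $f$ at $(b^*,0,0)$. We need two facts about them.

\subsection{A general identity}

\begin{lemma}\label{recip}
For every $k\in E$ we have $\langle U''[v,k],v\rangle=\langle U''[v,v],k\rangle$.
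\end{lemma}

\begin{proof}
Fix $(b,\nu)=(b^*,0)$ and consider Kelvin's functional
\[
H(f)=\frac12\int_D\psi\,dA-\frac\Omega2\int_D|z|^2\,dA-c_1|D_1|+c_2|D_2| .
\]
By the symmetry of the logarithmic kernel, the increment of the first term between two patches $D$ and $\widetilde D$ is $\frac12\int(\chi_{\widetilde D}-\chi_D)(\widetilde\psi+\psi)\,dA$. Hence the derivative of $H$ in a direction $h\in E$ is
\[
\sum_j\sigma_j\int_{\Gamma_j}(\Psi-c_j)V_j\,ds,
\]
where $V_j$ is the velocity of $\Gamma_j$ along the outward normal of $D_j$. By \eqref{param},
\[
V_j\,ds=\im\Big(\overline{wh_j^\natural/b_j}\;\partial_\theta\Phi_j\Big)d\theta=\big(h_j+q_j(h,f)\big)d\theta,\qquad
q_j(h,f)=b_j^{-2}\im\Big(\overline{wh_j^\natural}\;\partial_\theta(wf_j^\natural)\Big).
\]
Thus $H'(f)h=\pi\langle U(f),h+q(h,f)\rangle$ with $q=(q_1,q_2)$ bilinear, and $H$ is smooth by Lemma \ref{smooth}. Differentiating twice at $f=0$ gives
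\[
\tfrac1\pi H'''(0)[g,k,h]=\langle U''[g,k],h\rangle+\langle Lg,q(h,k)\rangle+\langle Lk,q(h,g)\rangle .
\]
Now $Lv=0$. Moreover $q_j(v,v)=(1-m)/b_j^2$ is constant while $Lk$ has mean zero, so $\langle Lk,q(v,v)\rangle=0$. The two sides of the claimed identity are therefore $\frac1\pi H'''(0)[v,k,v]$ and $\frac1\pi H'''(0)[v,v,k]$, which are equal.
\end{proof}

\subsection{Explicit formula for hypotrochoids}

\begin{lemma}\label{hypo}
For small $t$,
\[
\langle U(b,\nu,tv),v\rangle=2\kappa(b)\,t-\gamma(b)\,t^3,\qquad \gamma(b)=\frac{m-1}4\Big(1-\frac1{b^2}\Big)^2 .
\]
\end{lemma}

\begin{proof}
Put $u=\overline w^{\,m}$ and $N=m(m-1)/2$. For $f=tv$, the curve $\Gamma_j$ is the hypotrochoid
\[
z=b_jw(1+\varepsilon_ju),\qquad \varepsilon_1=t,\quad\varepsilon_2=-t/b^2 .
\]

\emph{Interior potentials.} On $\Gamma_j$ we have $\overline z=b_j(w^{-1}+\varepsilon_jw^{m-1})$, so $\overline z-\varepsilon_jb_j^{2-m}z^{m-1}$ contains only negative powers of $w$. This function on $\overline{D_j}$ thus has a continuous extension to $\C$ which is holomorphic outside $\overline{D_j}$ and vanishes at infinity. The $\overline\partial$-derivative of the extension is $\chi_{D_j}$, so it equals $4\partial_z\psi_j$ by Liouville's theorem. Hence
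\[
\psi_j=\frac{|z|^2}4-\frac{\varepsilon_jb_j^{2-m}}{2m}\re z^m+\text{const}\qquad\text{in }\overline{D_j}.
\]

\emph{Exterior potential.} On $\Gamma_1$, expanding the logarithm gives
\[
\psi_2=\frac{M_0}2\log|z|-\sum_{n\ge1}\frac{M_{nm}}{2nm}\re z^{-nm},\qquad
M_n=\frac1\pi\int_{D_2}z^n\,dA=\frac1{2\pi i}\int_{\Gamma_2}z^n\overline z\,dz .
\]
Here $M_n$ is the mean over $\T$ of $b^{n+2}w^n(1+\varepsilon_2u)^n(1+\varepsilon_2/u)(1+(1-m)\varepsilon_2u)$. In particular,
\[
M_0=b^2\big(1-(m-1)\varepsilon_2^2\big),\qquad M_m=b^{m+2}\varepsilon_2(1-N\varepsilon_2^2)=-b^mt\,(1-N\varepsilon_2^2).
\]

\emph{First harmonics.} Let $[\,\cdot\,]_j$ denote the coefficient of $\cos(m\theta)$ along $\Gamma_j$. Expanding in powers of $u$, we read off
\[
[\,|z|^2]_j=2\sigma_jt,\qquad[\re z^m]_j=b_j^m(1+N\varepsilon_j^2),\qquad[\log|z|]_1=t,\qquad[\re z^{-nm}]_1=\delta_{n1}.
\]
Using the interior formula for $\psi_1$ on both curves and for $\psi_2$ on $\Gamma_2$, we obtain
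\begin{align*}
[\Psi]_1&=\Big(\frac12-\Omega\Big)t-\frac t{2m}(1+N\varepsilon_1^2)-\frac{M_0}2\,t+\frac{M_m}{2m},\\
[\Psi]_2&=\Omega t-\frac t{2m}(1+b^m)(1+N\varepsilon_2^2).
\end{align*}
Therefore
\[
\langle U(b,\nu,tv),v\rangle=[\Psi]_1+[\Psi]_2=2\kappa(b)\,t-\frac{m-1}4\,t\,\big(\varepsilon_1^2-2b^2\varepsilon_2^2+\varepsilon_2^2\big),
\]
and the last bracket equals $t^2(1-b^{-2})^2$.
\end{proof}

\subsection{Proof of Proposition \ref{max}}
Since $B$ is even in $t$, we have $\partial_tB=\partial_\nu\partial_tB=0$ at the origin. By \eqref{kappa}, $\Delta_m'(b^*)=4m(b^*)^m\kappa'(b^*)<0$. Differentiating Proposition \ref{surface}(4) then gives
\[
\partial_\nu B(0,0)=0,\qquad\partial_{\nu\nu}B(0,0)=8m^2/\Delta_m'(b^*)<0 .
\]
It remains to prove that $\beta=\frac12\partial_{tt}B(0,0)$ is negative. Along $\nu=0$ the solutions are
\[
b=b^*+\beta t^2+O(t^4),\qquad f=tv+t^2k+t^3\ell+O(t^4),
\]
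for some $k,\ell\in E$. By \eqref{lin}, the terms of order $t^2$ and $t^3$ in $F(b,0,f)=0$ read
\[
Lk+\tfrac12F''[v,v]=0,\qquad L\ell+\beta\kappa'(b^*)v+F''[v,k]+\tfrac16F'''[v,v,v]=0 .
\]
We pair the first equation with $k$ and the second with $v$. As $k$ and $v$ have mean zero, $F$ may be replaced by $U$. The first equation and Lemma \ref{recip} give
\[
\langle U''[v,k],v\rangle=\langle U''[v,v],k\rangle=-2\langle Lk,k\rangle .
\]
In the second we have $\langle L\ell,v\rangle=0$, and $\frac16\langle U'''[v,v,v],v\rangle=-\gamma(b^*)$ by Lemma \ref{hypo}. Consequently
\begin{equation}\label{key}
2\kappa'(b^*)\,\beta=\gamma(b^*)+2\langle Lk,k\rangle .
\end{equation}
The right-hand side is positive, since $\gamma(b^*)>0$ and $L\ge0$. As $\kappa'(b^*)<0$, we conclude that $\beta<0$. \qed

\section{Proof of the main theorem}\label{final}

By Proposition \ref{max} we may shrink $\mathcal K$ so that the Hessian of $B$ is negative definite on all of $\mathcal K$. Then $B$ is strictly concave, and its only critical point is the origin, where it takes its maximum $b^*$. Choose $b_m<b^*$ with $b_m\ge\max_{\partial\mathcal K}B$, and let $b\in(b_m,b^*)$.

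The set $\{B\ge b\}$ is a compact convex neighborhood of the origin contained in the interior of $\mathcal K$. Its boundary $\mathcal E_b=\{B=b\}$ is a regular level set, hence a smooth Jordan curve. This curve meets the axis $t=0$ at two points. By Proposition \ref{surface}(4) they are $\nu=\pm\sqrt{\Delta_m(b)}/(2m)$, that is, $\Omega=\Omega_m^\pm$. Since $\{B\ge b\}$ is convex and symmetric about this axis, the projection of $\mathcal E_b$ on the axis is the segment joining these points.

The map
\[
(\nu,t)\longmapsto(\Omega,f)=\big(p+\nu,\;t(v+Y(\nu,t))\big)
\]
is a smooth embedding, because $\nu=\Omega-p$ and $t=\frac12\langle f,v\rangle$. It sends $\mathcal E_b$ to a smooth Jordan curve $\mathcal C_b\subset\R\times E$, which consists of V-states with conformal radii $1$ and $b$ by Proposition \ref{surface}(1). The two points with $t=0$ give the annulus at $\Omega_m^\pm$. At every other point $(a_{1,1},a_{2,1})\ne0$ in \eqref{conf}. If such a patch is invariant under a rotation $e^{i\vartheta}$, then $\Phi_j(e^{i\vartheta}w)=e^{i\vartheta}\Phi_j(w)$ by uniqueness of the conformal mappings, and so $e^{im\vartheta}=1$. The symmetry is therefore exactly $m$-fold.

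Finally, take $b_m$ so close to $b^*$ that the points $\big(b,\pm\sqrt{\Delta_m(b)}/(2m),0\big)$ are interior to the neighborhood of Proposition \ref{surface}(2). Then every non-annular V-state of the form \eqref{conf} close to $(\Omega_m^+,\mathbb A_b)$ or to $(\Omega_m^-,\mathbb A_b)$ lies on $\mathcal C_b$. In particular, the two local curves of Theorem \ref{known} are arcs of $\mathcal C_b$. This proves Theorem \ref{main}. \qed

\begin{remark}
The loops shrink to a point as $b\uparrow b^*$. Since $B<b^*$ away from the origin, Proposition \ref{surface}(2) also shows that $F$ has no nontrivial zero near $(b^*,0,0)$ with $b\ge b^*$. For $b=b^*$ this is the non-bifurcation result of \cite{HM} at the degenerate point.
\end{remark}

\end{document}
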